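\documentclass{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\DB}{{\mathcal{DB}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title[The Abel-Jacobi and torsion theorems for Lichtenbaum cohomology]{A short proof of the Abel-Jacobi and torsion theorems for Lichtenbaum cohomology}
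\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kohrita proved that the Deligne-Beilinson cycle map on the Lichtenbaum cohomology of any complex variety is bijective on torsion in an explicit range of degrees, and that the Abel-Jacobi and Lefschetz $(1,1)$ theorems hold for its compactly supported version. We give a short proof of these results, including the construction of the map. One hypercovering argument supplies all the descent that is needed. It shows that the morphisms from the motivic complex to the Deligne-Beilinson complex form an infinite cyclic group, and the cycle map is a generator. The theorems follow from this property, without any computation of cycle classes.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective complex variety, the Betti class of an algebraic cycle and its Abel-Jacobi invariant are both recorded by one class in Deligne-Beilinson cohomology \cite[Section 7]{EV}. Bloch \cite{Bloch} extended this class to higher Chow groups. Rosenschon and Srinivas \cite{RS} extended it to Lichtenbaum cohomology and studied its effect on torsion.

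Kohrita \cite{K} treated an arbitrary separated scheme $X$ of finite type over $\C$. In his setting, Lichtenbaum cohomology $H^m_L$ and Deligne-Beilinson cohomology $H^m_\DB$ are the eh hypercohomology of the Suslin-Friedlander complex $\Z(n)^{SF}$ and of Beilinson's complex $DB(n)$. They fit into a diagram with exact rows
\begin{equation}\label{picture}
\xymatrix{0\ar[r] & H^m_{(c),L,hom}(X,\Z(n)) \ar[r] \ar[d]_-{AJ} & H^m_{(c),L}(X,\Z(n)) \ar[d]_-{cl^\DB} \ar[r]^-{cl^B} & H^m_{(c),B}(X,\Z(n)) \\
0\ar[r] & J^{m,n}_{(c)}(X) \ar[r] & H^m_{(c),\DB}(X,\Z(n)) \ar[r] & Hdg^{m,n}_{(c)}(X) \ar[u]_-{\text{inc.}}\ar[r] & 0.}
\end{equation}
The index $(c)$ stands for optional compact supports. The group $Hdg^{m,n}_{(c)}(X)$ consists of the integral Betti classes whose complex image lies in the Hodge filtration $F^n$, and $J^{m,n}_{(c)}(X)$ is Carlson's intermediate Jacobian \cite{Carlson}.

The aim of this note is a simpler proof of the two main theorems of \cite{K}.

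\begin{thmA}[{Theorems~\ref{thm: AJ} and~\ref{thm: torsion}(i); cf. \cite[Theorem 5.5, Remark 6.2]{K}}]
For every $X$, the change of topology
$$H^2_{c,cdh}(X,\Z(1)^{SF})\longrightarrow H^2_{c,L}(X,\Z(1))$$
is bijective and carries the maximal divisible subgroup onto $H^2_{c,L,hom}(X,\Z(1))$. The map $AJ$ identifies this last group with $J^{2,1}_c(X)$, and $cl^B$ maps $H^2_{c,L}(X,\Z(1))$ onto $Hdg^{2,1}_c(X)$.
\end{thmA}

\begin{thmB}[{Theorem~\ref{thm: torsion} and Corollary~\ref{cor: ranges}; cf. \cite[Theorem 6.5, Corollary 6.7]{K}}]
For every $X$ and all $m,n\geq0$, with or without compact supports, $cl^\DB$ is surjective on torsion and its cokernel is torsion-free. Moreover:
\begin{enumerate}
\item With compact supports, $cl^\DB$ and $AJ$ are bijective on torsion for $m\leq 2n$.
\item Without supports, they are bijective on torsion for $\min\{2m-1,2\dim X+1\}\leq 2n$.
\item With compact supports, $\im cl^B=Hdg^{m,n}_c(X)=H^m_{c,B}(X,\Z(n))_{tor}$ for $m<2n$.
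\item Without supports, $\im cl^B=Hdg^{m,n}(X)=H^m_B(X,\Z(n))_{tor}$ for $\min\{2m,2\dim X\}<2n$.
\end{enumerate}
\end{thmB}

The proof in \cite{K} establishes \'etale descent through Nisnevich squares and Galois covers, and then eh descent by an induction on blow-ups. It builds the cycle map from fundamental classes with supports and compares it with the \'etale cycle map, in order to apply a theorem of Geisser and Levine \cite[Theorem 1.5]{GL}. Theorem A needs, in addition, cdh and eh descent for $\Gm$, Hilbert's Theorem 90, an explicit regulator formula and spectral sequences of hypercovers.

We omit all of these steps. We prove descent once, for the finer $h$ topology, where it says that a certain filtered colimit is constant. In this topology, cycles of relative dimension zero are locally sums of graphs, and as a result
$$\Hom(\Z(n)^{SF},DB(n))\cong H_B^{2n}(\PP^n,\PP^{n-1};\Z(n))\cong\Z.$$
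We take a generator as the cycle map. For $n=1$ the group is $\mathrm{End}(\Gm)$, and Theorem A reduces to the fact that line bundles on a smooth proper variety are algebraic. For any $n$, rigidity shows that the reduction of a generator modulo $p$ is a non-zero endomorphism of $\Z/p$. The cone of the cycle map is therefore uniquely divisible, and Theorem B follows. We refer to a result of \cite{K} only in Remark~\ref{rem: same}, to see that the two cycle maps are the same.

The techniques have the following sources. Sheafifying the logarithmic de Rham complex for the $h$ topology is Beilinson's device \cite{Be12}; see also \cite[Section 5]{SZ} and \cite{HJ}. Splitting cycles into graphs $h$-locally, and computing a rigid complex by mapping it to $\Z/p$, is the method of Suslin and Voevodsky \cite{SV}. That a regulator is determined by very little data is familiar with rational coefficients, as in \cite{DM}. Rigidity also controls finite coefficients in the integral Hodge realization of \cite{RT}, although we need no category of motives. For smooth varieties, divisibility arguments like ours appear in \cite{RS, Ge17} and \cite[Appendix C]{CTS}. Earlier Lefschetz theorems for singular varieties \cite{Arapura, BRS} go through simplicial Picard groups.

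Section~\ref{s: prelim} recalls the complexes and the Hodge theory we use. Section~\ref{s: descent} proves descent, and Section~\ref{s: jac} deduces the lower row of (\ref{picture}). Section~\ref{s: cycle} constructs the cycle maps and treats weight one. Section~\ref{s: torsion} deals with torsion.

\medskip
\emph{Convention.}
All schemes are separated and of finite type over $\C$. A presheaf is an abelian presheaf on the category $Sm$ of smooth schemes, and $\Z[X]$ is the free presheaf on $X$. We write $K/p$ for $K\otimes^L\Z/p$.

The $h$ topology is generated by \'etale covers and proper surjections. It refines the eh topology, which refines the cdh and \'etale topologies. Let $\tau\in\{cdh,eh,h\}$. By resolution of singularities, each scheme has a $\tau$-cover by a smooth scheme that is proper over it. So a $\tau$-sheaf on all schemes is determined by its restriction to $Sm$, and restriction has an exact left adjoint $K\mapsto K_\tau$ on presheaves. Zariski sheaves are taken on $Sm$. We write $D_\tau$ and $D_{Zar}$ for the unbounded derived categories of sheaves.

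A \emph{pair} $(X,Y)$ is a scheme with a closed subscheme. For a complex $K$ of presheaves, put
$$H^m_\tau(X,Y;K)=\Hom_{D_\tau}(\Z[X]_\tau/\Z[Y]_\tau,K_\tau[m]).$$
Ordinary cohomology is the case $Y=\emptyset$. The cohomology of $X$ with compact supports is that of $(\bar X,\bar X\setminus X)$ for a compactification $\bar X$ \cite[Section 3]{Ge06}, and the same holds for Betti cohomology with its mixed Hodge structure. We work with pairs, and so treat both cases together.

\section{Preliminaries: Deligne-Beilinson cohomology}\label{s: prelim}

A \emph{good compactification} of $U\in Sm$ is a smooth proper scheme $\bar U$ in which $U$ is the complement of a strict normal crossing divisor. By the theorems of Nagata and Hironaka, any finitely many morphisms from $U$ to proper schemes extend to some good compactification. In particular, good compactifications form a cofiltered system.

Let $Gd$ denote the Godement resolution. For $n\geq0$ we have complexes of presheaves
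\begin{gather*}
B(n)(U)=\Gamma(U^{an},Gd\,(2\pi i)^n\Z),\qquad DR(U)=\Gamma(U^{an},Gd\,\Omega^\bullet_U),\\
DR^{\geq n}(U)=\colim_{\bar U}\Gamma\big(\bar U^{an},Gd\,\Omega_{\bar U}^{\bullet\geq n}(\log \bar U\setminus U)\big),\\
DR^{<n}=\cone(DR^{\geq n}\to DR),\qquad DB(n)=\cone(B(n)\to DR^{<n})[-1].
\end{gather*}
The last one is Beilinson's complex \cite[1.6.5]{Be85}, which is also the one used in \cite{K}. Each term of the colimit has cohomology $F^nH^*(U,\C)$, so the transition maps are quasi-isomorphisms \cite[3.2.5, 3.2.13]{D2}.

Let $U_\bullet$ be a simplicial scheme with smooth terms. Choose good compactifications $\bar U_q$ by induction on $q$, so that all face maps $U_q\to U_{q-1}$ extend. The identities between faces persist by density. Given $V_\bullet\to U_\bullet$, we can then choose the $\bar V_q$ so that this morphism extends too. Degeneracies need not extend, since total complexes do not involve them.

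We use three results of Deligne.
\begin{itemize}
\item[(H1)] An $h$-hypercover $U_\bullet\to X$ induces an isomorphism on Betti cohomology with any constant coefficients. Indeed, maps of universal cohomological descent define a topology, for which proper surjections and surjective local homeomorphisms are covers \cite[5.3.5]{D3}.
\item[(H2)] For $U_\bullet$ compactified as above, $H^m(U_\bullet,\Z)$ has a functorial mixed Hodge structure, and
$$H^m(\Tot DR^{\geq n}(U_\bullet))\longrightarrow H^m(\Tot DR(U_\bullet))=H^m(U_\bullet,\C)$$
is injective with image $F^n$. The same holds for the cone of a morphism of such objects \cite[8.1.9, 8.1.15]{D3}. (Theorem 8.1.15 there is about differential graded mixed Hodge complexes and requires no degeneracies.) The mixed Hodge structure of a pair is defined by applying this to smooth proper hypercovers \cite[8.2, 8.3]{D3}.
\item[(H3)] A bijective morphism of mixed Hodge structures is bijective on each $F^n$ \cite[2.3.5]{D2}.
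\end{itemize}

In what follows, $E$ denotes one of $B(n)$, $DR$, $DR^{\geq n}$, $DR^{<n}$, $DB(n)$, or $B(n)/p$ for a prime $p$. Each is bounded below and takes finite disjoint unions to direct sums. By (H3), $E(U)\to E(U\times\A^1)$ is a quasi-isomorphism for all $U\in Sm$.

\section{$h$ descent for Deligne-Beilinson cohomology}\label{s: descent}

Fix a bounded below injective resolution $E_h\to I$.

\begin{thm}\label{thm: descent}
For every scheme $X$ and every $h$-hypercover $U_\bullet\to X$ with smooth terms, the maps
$$\Tot E(U_\bullet)\longrightarrow\Tot I(U_\bullet)\longleftarrow I(X)$$
are quasi-isomorphisms.
\end{thm}

\begin{proof}
The second map is one because the terms of $I$ are injective sheaves. Verdier's hypercovering theorem \cite[V, 7.4.1]{SGA4} says that the resulting map
$$\colim_{U_\bullet}H^m(\Tot E(U_\bullet))\longrightarrow H^m(I(X))$$
is bijective, where the colimit is filtered and runs over the hypercovers of $X$ up to homotopy. (The theorem passes from presheaves to bounded below complexes by truncation. Hypercovers with smooth terms are cofinal, by the inductive construction of \cite[6.2]{D3}, because every cover is refined by a single smooth scheme.) It is therefore enough to show that each refinement $V_\bullet\to U_\bullet$ induces a bijection.

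For $B(n)$ and $DR$ this is (H1). For $DR^{\geq n}$, (H2) identifies the map with $F^n$ of the morphism of mixed Hodge structures $H^m(U_\bullet)\to H^m(V_\bullet)$. That morphism is bijective by (H1), so (H3) applies. The other complexes are obtained from these three by taking cones.
\end{proof}

\begin{cor}\label{cor: topology}
The map $E(U)\to I(U)$ is a quasi-isomorphism for all $U\in Sm$. For $\tau\in\{Zar,cdh,eh,h\}$ and any complex $K$ of presheaves,
$$\Hom_{D_\tau}(K_\tau,E_\tau[i])=H^i\Hom^\bullet(K,I).$$
In particular this group is independent of $\tau$, and so is $H^m_\tau(X,Y;E)$ for $\tau\in\{cdh,eh,h\}$.
\end{cor}

\begin{proof}
The first assertion is the case of the constant hypercover. It implies that $E_\tau\to I$ is a quasi-isomorphism of complexes of $\tau$-sheaves. The terms of $I$ are injective as $\tau$-sheaves, and as presheaves, because the forgetful functors have exact left adjoints.
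\end{proof}

\begin{cor}\label{cor: hodge}
For every pair and $\tau\in\{cdh,eh,h\}$,
$$H^m_\tau(X,Y;B(n))=H^m_B(X,Y;\Z(n)),\qquad H^m_\tau(X,Y;DR^{<n})=H^m_B(X,Y;\C)/F^n.$$
Likewise, $B(n)/p$ computes Betti cohomology with coefficients in $\Z/p$.
\end{cor}

\begin{proof}
Take smooth proper hypercovers of $X$ and $Y$ with a morphism $Y_\bullet\to X_\bullet$ over the inclusion. By Theorem~\ref{thm: descent}, the complex $\cone(\Tot E(X_\bullet)\to\Tot E(Y_\bullet))[-1]$ computes $H^*_\tau(X,Y;E)$. Now apply (H1) and (H2).
\end{proof}

\section{Intermediate Jacobians}\label{s: jac}

For a pair $(X,Y)$, set
\begin{align*}
H^m_\DB(X,Y;\Z(n))&=H^m_{eh}(X,Y;DB(n)),\\
Hdg^{m,n}(X,Y)&=\ker\big(H^m_B(X,Y;\Z(n))\to H^m_B(X,Y;\C)/F^n\big),\\
J^{m,n}(X,Y)&=\coker\big(H^{m-1}_B(X,Y;\Z(n))\to H^{m-1}_B(X,Y;\C)/F^n\big).
\end{align*}
The definition of $DB(n)$ as a cone and Corollary~\ref{cor: hodge} give an exact sequence
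\begin{equation}\label{ses}
0\longrightarrow J^{m,n}(X,Y)\longrightarrow H^m_\DB(X,Y;\Z(n))\longrightarrow Hdg^{m,n}(X,Y)\longrightarrow0.
\end{equation}

\begin{lem}\label{lem: weights}
If $m<2n$, then $Hdg_c^{m,n}(X)=H^m_{c,B}(X,\Z(n))_{tor}$. If $\min\{2m,2\dim X\}<2n$, then $Hdg^{m,n}(X)=H^m_B(X,\Z(n))_{tor}$.
\end{lem}

\begin{proof}
The weights of $H^m_B(X)$ are at most $\min\{2m,2\dim X\}$, and at most $m$ for proper $X$ \cite[8.2.4]{D3}. By the exact sequence of $(\bar X,\bar X\setminus X)$, the weights of $H^m_{c,B}(X)$ are at most $m$. So in both cases all weights are less than $2n$, which forces $F^n\cap\overline{F^n}=0$. The complex image of an element of $Hdg$ lies in this intersection, so the element is torsion. Conversely, torsion classes have zero complex image.
\end{proof}

\section{Deligne-Beilinson cycle maps}\label{s: cycle}

Let $L=z_{equi}(\A^n,0)$. For connected $U\in Sm$, the group $L(U)$ is free on the integral closed subschemes of $U\times\A^n$ that are quasi-finite and dominant over $U$. It is a presheaf with transfers. By definition $\Z(n)^{SF}=C_\bullet L[-2n]$, where $C_qL(U)=L(U\times\Delta^q)$ \cite[Lecture 16]{MVW}. We put $H^m_L(X,Y;\Z(n))=H^m_{eh}(X,Y;\Z(n)^{SF})$.

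\begin{lem}[{cf. \cite{SV}}]\label{lem: graphs}
There is an isomorphism $\Z[\PP^n]_h/\Z[\PP^{n-1}]_h\cong L_h$, where $\PP^{-1}=\emptyset$.
\end{lem}

\begin{proof}
Send $f:U\to\PP^n$ to the part of its graph that lies in $U\times\A^n$. This defines a map of presheaves $\gamma:\Z[\PP^n]/\Z[\PP^{n-1}]\to L$. It is injective on connected $U$, because distinct morphisms that do not factor through $\PP^{n-1}$ give distinct prime cycles.

Let $W\in L(U)$ be a prime cycle, with $U$ connected. Over a finite extension $k$ of $\C(U)$, its generic fibre becomes a sum of rational points $x_1,\dots,x_d\in\A^n(k)$. Normalize $U$ in $k$, take the closure of the graph of $(x_1,\dots,x_d)$ in the product with $(\PP^n)^d$, and resolve singularities. We get a proper surjection $U'\to U$, with $U'$ smooth and connected, on which each $x_j$ is a morphism to $\PP^n$. The pullback of $W$ and $\sum\gamma(x_j)$ have the same generic fibre, so they are equal in $L(U')$. Thus $\gamma$ is $h$-locally surjective.
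\end{proof}

\begin{prop}\label{prop: hom}
For $\tau\in\{Zar,cdh,eh,h\}$ and all $i$, there are isomorphisms, natural in $E$,
$$\Hom_{D_\tau}(\Z(n)^{SF}_\tau,E_\tau[i])\cong H^{2n+i}_h(\PP^n,\PP^{n-1};E).$$
\end{prop}

\begin{proof}
Write $[K]^i=H^i\Hom^\bullet(K,I)$. By Corollary~\ref{cor: topology} and Lemma~\ref{lem: graphs}, the two sides are $[C_\bullet L]^{2n+i}$ and $[L]^{2n+i}$. We recall the standard argument that $L\to C_\bullet L$ identifies them.

For any presheaf $G$, the projection $G\otimes\Z[\A^1]\to G$ is bijective on $[-]^*$. For $G=\Z[U]$ this is the homotopy invariance of $E$. The general case follows by resolving $G$ by direct sums of such presheaves. Consequently $\A^1$-homotopic maps of presheaves agree on $[-]^*$.

The linear contraction of $\Delta^q\cong\A^q$ shows that the pullback $L\to C_qL$ is an $\A^1$-homotopy equivalence. It therefore identifies $[C_qL]^j$ with $[L]^j$, and every face map becomes the identity. In the spectral sequence $E_1^{q,j}=[C_qL]^j\Rightarrow[C_\bullet L]^{q+j}$, which converges because $I$ is bounded below, the differentials $d_1$ are then alternately zero and bijective. Only the column $q=0$ survives.
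\end{proof}

\begin{thm}\label{thm: cyclic}
The projection $\Hom_{D_{Zar}}(\Z(n)^{SF},DB(n))\to\Hom_{D_{Zar}}(\Z(n)^{SF},B(n))$ is an isomorphism of infinite cyclic groups.
\end{thm}

\begin{proof}
The cohomology of $(\PP^n,\PP^{n-1})$ is a single copy of $\Z$, in degree $2n$ and of Hodge type $(n,n)$. By Corollary~\ref{cor: hodge} and Proposition~\ref{prop: hom}, the second group is $\Z$, and $\Hom_{D_{Zar}}(\Z(n)^{SF},DR^{<n}[i])=0$ for all $i$.
\end{proof}

\begin{defn}
Let $c^\DB(n):\Z(n)^{SF}\to DB(n)$ be a generator, and let $c^B(n)$ be its projection to $B(n)$. The {\bf cycle maps} $cl^\DB$ and $cl^B$ of a pair are the maps they induce on eh cohomology. We write $H^m_{L,hom}$ for the kernel of $cl^B$, and $AJ:H^m_{L,hom}\to J^{m,n}$ for the restriction of $cl^\DB$ given by {\rm(\ref{ses})}.
\end{defn}

This yields the diagram~(\ref{picture}). The choice of generator changes all three maps by a sign and affects none of our statements.

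\begin{rem}\label{rem: same}
These are the cycle maps of \cite{K}, up to that sign. Indeed, those are induced by a morphism $\Z(n)^{SF}\to DB(n)$ in $D_{Zar}$ that gives the usual cycle classes on smooth schemes \cite[Theorem 5.3]{K}. By Theorem~\ref{thm: cyclic}, any such morphism is $k\cdot c^\DB(n)$ for an integer $k$. The class of a point generates $H^{2n}_B(\PP^n,\Z(n))$ and is divisible by $k$, so $k=\pm1$.
\end{rem}

We turn to weight one, where we use two standard computations. First, $\Z(1)^{SF}\cong\Gm[-1]$ in $D_{Zar}$ \cite[4.1, 16.7]{MVW}. Second, let $R$ be the complex $U\mapsto R\Gamma(U^{an},\mathcal O^*)[-1]$. Forgetting the conditions at infinity and using the exponential sequence gives a morphism $\rho:DB(1)\to R$, which is a quasi-isomorphism on proper $U$. For every $U\in Sm$, the complex $DB(1)(U)$ has no cohomology in degrees $\leq0$, and $\rho$ identifies its $H^1$ with the group $\Gm(U)$ of algebraic units \cite[Proposition 2.12]{EV}.

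\begin{lem}\label{lem: weight one}
The cohomology sheaves of $T=\cone(c^\DB(1))$ vanish in degrees $\leq1$. If $S$ is smooth and proper, $c^\DB(1)$ maps $H^2_{Zar}(S,\Z(1)^{SF})$ bijectively to $H^2_\DB(S,\Z(1))$.
\end{lem}

\begin{proof}
Morphisms from $\Gm[-1]$ to a complex with cohomology in degrees $\geq1$ are the same as morphisms from $\Gm$ to its first cohomology sheaf. Hence $\Hom_{D_{Zar}}(\Z(1)^{SF},DB(1))=\mathrm{End}(\Gm)=\Z$, and the generator $c^\DB(1)$ acts on first cohomology sheaves by $\pm1$. This proves the first assertion.

For the same reason, $\rho\circ c^\DB(1)$ is, up to sign, the natural morphism $\Gm[-1]\to R$. On $S$ it induces $\mathrm{Pic}(S)\to\mathrm{Pic}(S^{an})$ in degree $2$, which is bijective by GAGA \cite[XII, 4.4]{SGA1}. Since $\rho$ is a quasi-isomorphism on $S$, the second assertion follows.
\end{proof}

\begin{thm}[Abel-Jacobi and Lefschetz theorems]\label{thm: AJ}
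For every scheme $X$, both maps
$$H^2_{c,cdh}(X,\Z(1)^{SF})\longrightarrow H^2_{c,L}(X,\Z(1))\xrightarrow{\ cl^\DB\ }H^2_{c,\DB}(X,\Z(1))$$
are bijective. Hence $AJ:H^2_{c,L,hom}(X,\Z(1))\to J^{2,1}_c(X)$ is bijective, and $cl^B$ has image $Hdg^{2,1}_c(X)$.
\end{thm}

\begin{proof}
Let $\tau$ be cdh or eh, and let $Y=\bar X\setminus X$ for a compactification $\bar X$. By Corollary~\ref{cor: topology}, we have an exact sequence
$$H^1_\tau(\bar X,Y;T)\longrightarrow H^2_{c,\tau}(X,\Z(1)^{SF})\longrightarrow H^2_{c,\DB}(X,\Z(1))\xrightarrow{\ \delta\ }H^2_\tau(\bar X,Y;T).$$
The complex $T_\tau$ has cohomology only in degrees $\geq2$. So the first group vanishes, and the last is a subgroup of the sections over $\bar X$ of the sheaf $\mathcal H^2(T_\tau)$. It therefore injects into $H^2_\tau(S,T)$ for any $\tau$-cover $S\to\bar X$.

Choose $S$ smooth and proper. By Lemma~\ref{lem: weight one}, every class in $H^2_\DB(S,\Z(1))$ comes from $\Z(1)^{SF}$, and so vanishes in $H^2_\tau(S,T)$. Thus $\delta=0$. The middle arrow is then bijective for both topologies, which proves the first assertion. The second follows from (\ref{picture}).
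\end{proof}

\section{Torsion part of cycle maps}\label{s: torsion}

We need two classical theorems. Suslin's rigidity theorem \cite[7.20]{MVW} states that if $G$ is a homotopy invariant presheaf with transfers killed by a prime $p$, then its \'etale sheafification is the constant sheaf $G(\Spec\C)$. Artin's comparison theorem \cite[XI, 4.4]{SGA4} states that the \'etale sheafification of $B(n)/p$ is the constant sheaf $\F_p$ in degree zero.

\begin{prop}\label{prop: cone}
The eh cohomology groups of any pair, with coefficients in the cone of $c^B(n)$ or of $c^\DB(n)$, are $\Q$-vector spaces.
\end{prop}

\begin{proof}
It suffices to show that both morphisms become invertible in $D_{eh}$ modulo each prime $p$, for then $p$ acts invertibly on their cones. As $DR^{<n}$ is a complex of $\C$-vector spaces, $DB(n)/p\cong B(n)/p$. So we need only consider $c^B(n)$.

The cohomology presheaves of $\Z(n)^{SF}/p=C_\bullet(L/p)[-2n]$ have transfers and are homotopy invariant \cite[2.19]{MVW}. By rigidity, this complex is \'etale-locally, hence eh-locally, quasi-isomorphic to the constant complex on $K=\Z(n)^{SF}(\Spec\C)/p$. Let $D_{eh}(\F_p)$ be the derived category of eh sheaves of $\F_p$-vector spaces. We have
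\begin{align*}
\Hom(H^{-i}(K),\F_p)&=\Hom_{D_{eh}(\F_p)}(\Z(n)^{SF}/p,\F_p[i])\\
&=\Hom_{D_{eh}}(\Z(n)^{SF},(B(n)/p)[i])\\
&=H^{2n+i}_B(\PP^n,\PP^{n-1};\F_p).
\end{align*}
The first equality holds because $\Spec\C$ has no higher eh cohomology. The second is adjunction together with Artin's theorem, and the third is Proposition~\ref{prop: hom}.

The last group is $\F_p$ for $i=0$ and zero otherwise. Hence $K\simeq\F_p$, and $c^B(n)/p$ is an endomorphism of the constant sheaf $\F_p$. Under the equalities above it corresponds to the reduction of a generator of $H^{2n}_B(\PP^n,\PP^{n-1};\Z(n))$. It is thus a non-zero scalar, and so invertible.
\end{proof}

\begin{thm}\label{thm: torsion}
Fix a pair $(X,Y)$ and $n\geq0$, and omit them from the notation. The following hold in every degree $m$.
\begin{enumerate}
\item The cokernel of $cl^B$ is torsion-free, and $H^m_{L,hom}$ is the maximal divisible subgroup of $H^m_L$.
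\item The maps $cl^\DB$ and $AJ$ have torsion-free cokernels and are surjective on torsion.
\item They have the same kernel $N^m$, and $N^m_{tor}\cong\big(Hdg^{m-1,n}/cl^B(H^{m-1}_L)\big)\otimes\Q/\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop: cone}, the kernels of $cl^B$ and $cl^\DB$ are quotients of $\Q$-vector spaces, so they are divisible. Their cokernels embed in $\Q$-vector spaces, so they are torsion-free. Since the finitely generated group $H^m_B$ has no non-zero divisible subgroup, (i) follows.

If $cl^\DB(x)$ lies in $J^{m,n}$, then $x\in H^m_{L,hom}$. Hence $\ker AJ=\ker cl^\DB$ and $\coker AJ\subset\coker cl^\DB$. Now any homomorphism $f$ with divisible kernel and torsion-free cokernel is surjective on torsion. Indeed, if $ay=0$ with $a>0$, then $y=f(x)$ for some $x$, and $ax=ax'$ for some $x'\in\ker f$. So $y$ is the image of the torsion element $x-x'$. This proves (ii).

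Let $C$ be the cokernel of $cl^\DB$ in degree $m-1$. Proposition~\ref{prop: cone} and (\ref{ses}) give exact sequences
$$0\to C\to V\to N^m\to0,\qquad J^{m-1,n}\to C\to Hdg^{m-1,n}/cl^B(H^{m-1}_L)\to0,$$
with $V$ a $\Q$-vector space. The first gives $N^m_{tor}=\mathrm{Tor}_1(N^m,\Q/\Z)\cong C\otimes\Q/\Z$. Tensoring the second with $\Q/\Z$ kills the divisible group $J^{m-1,n}$ and yields (iii).
\end{proof}

Part (i) and Theorem~\ref{thm: AJ} together prove Theorem A. Part (ii) is the first assertion of Theorem B, and it remains to apply the weight bounds.

\begin{cor}\label{cor: ranges}
Assertions {\rm(i)--(iv)} of Theorem B hold.
\end{cor}

\begin{proof}
The hypotheses of (i) and (ii) say that $m-1<2n$ and $\min\{2(m-1),2\dim X\}<2n$, respectively. By Lemma~\ref{lem: weights}, $Hdg^{m-1,n}_{(c)}(X)$ is then a torsion group, so $N^m_{tor}=0$ by Theorem~\ref{thm: torsion}(iii). Thus $cl^\DB$ and $AJ$ are injective on torsion. They are surjective on torsion by Theorem~\ref{thm: torsion}(ii).

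For (iii) and (iv), the cokernel of $cl^B$ is torsion-free, so in every degree
$$H^m_{(c),B}(X,\Z(n))_{tor}\subset\im cl^B\subset Hdg^{m,n}_{(c)}(X).$$
In the stated ranges the outer groups coincide by Lemma~\ref{lem: weights}.
\end{proof}

\end{document}
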